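# A short proof of the Chen–Le theorem on recollements and comma categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Le proved that the middle category of a recollement maps to a comma category by a full and dense functor with square-zero kernel. Their proof rests on a Mayer–Vietoris triangle, obtained from a strong form of the octahedral axiom. We give a direct proof from one of the two defining triangles and an elementary property of adjoint functors. It does not use the octahedral axiom. The same property gives a short proof of their theorem on morphic enhancements.

## 1. Introduction

### The theorem

A *recollement* [BBD, §1.4] consists of triangle functors
$$\mathcal T'\xrightarrow{\ i\ }\mathcal T\xrightarrow{\ j\ }\mathcal T''$$
and adjoint triangle functors $i_\lambda\dashv i\dashv i_\rho$ and $j_\lambda\dashv j\dashv j_\rho$. We abbreviate
$$L=j_\lambda,\qquad R=i_\rho .$$
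One requires that $i$, $L$ and $j_\rho$ be fully faithful, that $ji=0$, and that the units and counits extend, for each $X\in\mathcal T$, to exact triangles
$$LjX\xrightarrow{\phi_X}X\xrightarrow{\psi_X} ii_\lambda X\xrightarrow{\sigma_X}\Sigma LjX, \tag{1}$$
$$iRX\xrightarrow{\varepsilon_X}X\longrightarrow j_\rho jX\longrightarrow\Sigma iRX. \tag{2}$$
We write $\operatorname{Im}$ for the essential image of a functor.

The objects of the comma category $(RL\downarrow\mathcal T')$ are triples $(A,Z;u)$ with $A\in\mathcal T''$, $Z\in\mathcal T'$ and $u\colon RLA\to Z$. A morphism $(A,Z;u)\to(A',Z';u')$ is a pair of morphisms $a\colon A\to A'$ and $b\colon Z\to Z'$ with $b\circ u=u'\circ RLa$.

**Theorem A** (Chen–Le [CL, Theorem 3.2]). *For every recollement, the functor*
$$\Phi\colon\mathcal T\longrightarrow(RL\downarrow\mathcal T'),\qquad \Phi X=(jX,RX;R\phi_X),\qquad \Phi f=(jf,Rf),$$
*is full and dense, and its kernel ideal has square zero. In particular, $\Phi$ is an epivalence: it is full and dense and reflects isomorphisms.*

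### Previous work

Theorem A was known for morphic enhancements (Keller [Kr, Theorem C.1]) and for one-point extensions [Ge, Appendix, Proposition 1]. For stable ∞-categories the analogous functor is an equivalence [Lu, §A.8], but that result needs an enhancement.

The only proof of the general statement that I know in the literature is that of Chen and Le. They first establish a Mayer–Vietoris triangle
$$iRLjX\longrightarrow iRX\oplus LjX\longrightarrow X\longrightarrow\Sigma iRLjX$$
[CL, Proposition 2.8]. To do so, they compute the cone of the norm morphism $L\to j_\rho$ and form an octahedron with (1) and (2). They then combine a uniqueness argument with Neeman's strong form of the octahedral axiom [Ne, Proposition 1.4.6].

A closely related description of $\mathcal T$ records an object by the *connecting morphism* of its decomposition triangle. Drozd [Dr, Theorem 1.1] proves that this gives an epivalence with square-zero kernel. Kuznetsov and Lunts [KL, Lemma 2.5] give the description on objects.

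One could deduce Theorem A by applying Drozd's theorem to (2), and this would also avoid octahedra. However, one must then construct an isomorphism $i_\lambda j_\rho\cong\Sigma RL$ and show that it carries the connecting morphism of (2) to $R\phi_X$. These two steps are [CL, Propositions 2.2 and 2.5].

### What is new

The theorems are due to Chen and Le. The contribution of this paper is their proofs.

1. Theorem A is proved in three short paragraphs, using only triangle (1) and the two adjunctions $i\dashv R$ and $L\dashv j$. The functor $j_\rho$ and triangle (2) never appear. There is no Mayer–Vietoris triangle, no comparison of $i_\lambda j_\rho$ with $\Sigma RL$, and no sign to check.
2. The method also proves all parts of the second theorem of Chen and Le, on morphic enhancements (Section 3).
3. Both theorems are proved for *pretriangulated* categories, meaning those that satisfy (TR1)–(TR3) but not necessarily the octahedral axiom. By the recent preprint [CLLZ], this class is strictly larger. We do not use that result.

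The fullness argument is the diagram chase of the four lemma. In the density argument, the idea of building an object as the cone of a gluing morphism is the one used in [Dr] and [KL].

Beyond the axioms, we use three elementary facts, all valid in pretriangulated categories [Ne, §§1.1–1.2]:

- Hom functors take exact triangles to long exact sequences.
- Two exact triangles with the same first morphism are isomorphic, by an isomorphism that is the identity on the first two terms.
- A morphism is invertible if and only if its cone is zero.

## 2. Proof of Theorem A

Since $i$ is fully faithful with right adjoint $R$, we have:
$$R\colon \operatorname{Hom}(V,Y)\longrightarrow\operatorname{Hom}(RV,RY)\ \text{ is bijective for all } V\in\operatorname{Im}i,\ Y\in\mathcal T. \tag{$*$}$$
Indeed, for $V=iW$, this map followed by precomposition with the invertible unit $W\to RiW$ is the adjunction bijection.

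Rotate (1) to write it as
$$V\xrightarrow{\ w\ }LjX\xrightarrow{\ \phi_X\ }X\xrightarrow{\ q\ }\Sigma V,\qquad V,\ \Sigma V\in\operatorname{Im}i. \tag{3}$$

**Fullness.** Let $(a,b)\colon\Phi X\to\Phi Y$ be a morphism. Put $s=\phi_Y\circ La\colon LjX\to Y$, so that $Rs=b\circ R\phi_X$. Then $R(sw)=b\circ R(\phi_Xw)=0$, and $(*)$ gives $sw=0$. Hence $s=g\phi_X$ for some $g\colon X\to Y$. Now
$$(b-Rg)\circ R\phi_X=Rs-Rs=0 .$$
Since $R$ takes (3) to an exact triangle, $b-Rg=c\circ Rq$ for some $c\colon R\Sigma V\to RY$. By $(*)$, $c=Rh$ for some $h\colon\Sigma V\to Y$. Set
$$f=g+hq .$$
Then $Rf=b$. Also $\phi_Y\circ Ljf=f\phi_X=s=\phi_Y\circ La$, so $jf=a$ by adjunction. Thus $\Phi f=(a,b)$.

**Density.** Given $(A,Z;u)$, choose an exact triangle
$$W\xrightarrow{\ v\ }RLA\xrightarrow{\ u\ }Z\longrightarrow\Sigma W .$$
Since $Ri\cong\mathrm{Id}$, we may assume $W=RV'$ with $V'\in\operatorname{Im}i$. By $(*)$, $v=Rw'$ for some $w'\colon V'\to LA$. Complete $w'$ to an exact triangle
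$$V'\xrightarrow{\ w'\ }LA\xrightarrow{\ p\ }X\longrightarrow\Sigma V' .$$
Applying $R$ gives a second exact triangle on $v$, so there is an isomorphism $b\colon Z\to RX$ with $bu=Rp$. Applying $j$ shows that $jp$ is invertible, because $jV'=0$. Hence the adjoint of $p$,
$$a\colon A\xrightarrow{\ \sim\ }jLA\xrightarrow{\ jp\ }jX,$$
is invertible. It satisfies $p=\phi_X\circ La$, so $bu=R\phi_X\circ RLa$. Thus $(a,b)$ is an isomorphism $(A,Z;u)\to\Phi X$.

**The kernel has square zero.** Let $f\colon X\to Y$ and $g\colon Y\to Y'$ be killed by $\Phi$. Then $f\phi_X=\phi_Y\circ Ljf=0$, so $f=hq$ for some $h\colon\Sigma V\to Y$. Since $R(gh)=0$, $(*)$ gives $gh=0$. Hence $gf=0$.

It follows formally that $\Phi$ reflects isomorphisms. If $\Phi f$ is invertible, use fullness to write its inverse as $\Phi g$. Then $gf-1$ and $fg-1$ lie in the kernel, so they have square zero. Hence $gf$ and $fg$ are invertible, and so is $f$. ∎

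**Remark 1.** Passing to opposite categories gives the same conclusions for the functor
$$\mathcal T\to(\mathcal T'\downarrow i_\lambda j_\rho),\qquad X\mapsto(i_\lambda X\to i_\lambda j_\rho jX),$$
which is called $\Psi$ in [CL].

**Remark 2.** Chen and Le also use the Mayer–Vietoris triangle to obtain an exact sequence [CL, Remark 3.3]
$$\operatorname{Hom}(\Sigma iRLjX,Y)\longrightarrow\operatorname{Hom}(X,Y)\xrightarrow{\ \Phi\ }\operatorname{Hom}(\Phi X,\Phi Y)\longrightarrow0 .$$
Such a sequence also follows from $(*)$. Put $e=\varepsilon_{LjX}$. By adjunction, $w=e\tilde w$ for some $\tilde w\colon V\to iRLjX$. Take the first map to be precomposition with $\kappa=\Sigma\tilde w\circ q$.

We have $j\kappa=0$ because $ji=0$. We have $R\kappa=0$ because $\Sigma e\circ\kappa=\Sigma w\circ q=0$ and $R\Sigma e$ is invertible. So $\Phi\kappa=0$.

Conversely, if $\Phi f=0$, then $f=hq$ with $Rh\circ Rq=0$. So $Rh$ factors through $R\Sigma w$, and hence through $R\Sigma\tilde w$. By $(*)$, $h$ factors through $\Sigma\tilde w$. Thus $f$ factors through $\kappa$.

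## 3. Morphic enhancements

Call a recollement *morphic* if $\mathcal T'=\mathcal T''=\mathcal S$ and, in addition, $R\dashv L$. The functor $i$ is then a *morphic enhancement* of $\mathcal S$. Since $L$ is fully faithful, the counit $RL\to\mathrm{Id}$ is invertible. It identifies $(RL\downarrow\mathcal S)$ with the morphism category $\operatorname{mor}\mathcal S$.

Let $\operatorname{mod}\mathcal S$ be the category of finitely presented contravariant additive functors from $\mathcal S$ to abelian groups. Let $\underline{\operatorname{mod}}\,\mathcal S$ be its quotient by the representable functors. Here the quotient by an additive subcategory means the quotient by the ideal of morphisms that factor through it.

The functor $\operatorname{Cok}\colon\operatorname{mor}\mathcal S\to\operatorname{mod}\mathcal S$ sends $u$ to the cokernel of $\mathcal S(-,u)$. Put $H=\operatorname{Cok}\circ\,\Phi$, so that
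$$HX=\operatorname{Coker}\bigl(\mathcal S(-,R\phi_X)\colon\mathcal S(-,RLjX)\to\mathcal S(-,RX)\bigr).$$

**Theorem B** (Chen–Le [CL, Theorem 4.4(1)]). *For a morphic recollement, $H$ is full and dense, and it induces equivalences*
$$\mathcal T/(\operatorname{Im}L+\operatorname{Im}j_\rho)\simeq\operatorname{mod}\mathcal S,\qquad \mathcal T/(\operatorname{Im}i+\operatorname{Im}L+\operatorname{Im}j_\rho)\simeq\underline{\operatorname{mod}}\,\mathcal S .$$

*Proof.* The functor $\operatorname{Cok}$ is dense by the Yoneda lemma. It is full because representable functors are projective, so morphisms lift to presentations. By Theorem A, $H$ is full and dense. It remains to find its kernel.

The functor $H$ kills $\operatorname{Im}L$, since each $\phi_{LA}$ is invertible. It kills $\operatorname{Im}j_\rho$, since $Rj_\rho$ is right adjoint to $ji=0$ and hence is zero.

Conversely, let $f\colon X\to Y$ satisfy $Hf=0$. Evaluating on the class of $1_{RX}$ gives $Rf=R\phi_Y\circ c$ for some $c\colon RX\to RLjY$. Since $L$ is fully faithful with left adjoint $R$, the dual of $(*)$ gives $c=Rt$ for some $t\colon X\to LjY$. Thus $R(f-\phi_Yt)=0$, and $(*)$ gives $(f-\phi_Yt)\varepsilon_X=0$. By (2), $f-\phi_Yt$ factors through $j_\rho jX$. So $f$ factors through $LjY\oplus j_\rho jX$, which proves the first equivalence.

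Finally, $H(iZ)\cong\mathcal S(-,Z)$ for all $Z\in\mathcal S$. So the first equivalence takes $\operatorname{Im}i$ onto the representable functors, up to isomorphism, and therefore induces the second. ∎

The remaining parts of [CL, Theorem 4.4] follow from a symmetry of morphic recollements, due to Keller [Kr, Proposition C.3]; see also [CL, Lemma 4.2]. We include a proof for completeness.

**Lemma.** *If the first row below is a morphic recollement, then so are the other two.*

| Role | $i$ | $i_\lambda$ | $i_\rho$ | $j$ | $j_\lambda$ | $j_\rho$ |
|---|---|---|---|---|---|---|
| First | $i$ | $i_\lambda$ | $R$ | $j$ | $L$ | $j_\rho$ |
| Second | $L$ | $R$ | $j$ | $\Sigma^{-1}i_\lambda$ | $j_\rho$ | $\Sigma i$ |
| Third | $j_\rho$ | $j$ | $\Sigma^{-1}i_\lambda$ | $\Sigma^{-1}R$ | $\Sigma i$ | $\Sigma L$ |

*Proof.* The third row arises from the second as the second does from the first, so it suffices to treat the second. Put $Q=\Sigma^{-1}i_\lambda$. We have $QL=0$, since $i_\lambda L$ is left adjoint to $ji=0$. We also have $Q\dashv\Sigma i$, and (1) is one of the two required triangles. All the remaining conditions are given, except for the adjunction $j_\rho\dashv Q$ and the other triangle. For both we use
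$$\operatorname{Hom}(\operatorname{Im}j_\rho,\operatorname{Im}L)=0, \tag{4}$$
which follows from $R\dashv L$ and $Rj_\rho=0$.

*The adjunction.* The morphism $\sigma_X$ in (1) is natural in $X$. Indeed, (TR3) extends $(Ljf,f)$ to a morphism of triangles, and the universal property of $\psi_X$ forces the third component to be $ii_\lambda f$.

Apply $R$ to (1) with $X=j_\rho A$. The middle term vanishes, so we get natural isomorphisms
$$i_\lambda j_\rho A\cong Rii_\lambda j_\rho A\cong\Sigma RLjj_\rho A\cong\Sigma A .$$
Together with (1) and (4), they give natural isomorphisms
$$\operatorname{Hom}(j_\rho A,Y)\cong\operatorname{Hom}(j_\rho A,ii_\lambda Y)\cong\operatorname{Hom}(i_\lambda j_\rho A,i_\lambda Y)\cong\operatorname{Hom}(A,QY).$$

*The triangle.* Complete the unit $\theta_Y$ of $R\dashv L$ to an exact triangle
$$K\xrightarrow{\ k\ }Y\xrightarrow{\ \theta_Y\ }LRY\longrightarrow\Sigma K .$$
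Since $R\theta_Y$ is invertible, $RK=0$. So $K\in\operatorname{Im}j_\rho$ by (2). By (4), every morphism from an object of $\operatorname{Im}j_\rho$ to $Y$ factors uniquely through $k$. The counit $j_\rho QY\to Y$ of any adjunction $j_\rho\dashv Q$ has the same universal property, because $j_\rho$ is fully faithful. So we may replace $k$ by this counit, which gives the required triangle. ∎

The functors $\Phi_\lambda$ and $\Phi_\rho$ of [CL] are, by definition, the functors $\Phi$ of the second and third rows. Applying Theorem B to these rows gives the rest of their theorem.

**Corollary** ([CL, Theorem 4.4(2),(3)]). *The functors $\operatorname{Cok}\circ\,\Phi_\lambda$ and $\operatorname{Cok}\circ\,\Phi_\rho$ are full and dense. They induce equivalences*
$$\mathcal T/(\operatorname{Im}j_\rho+\operatorname{Im}i)\simeq\operatorname{mod}\mathcal S\qquad\text{and}\qquad\mathcal T/(\operatorname{Im}i+\operatorname{Im}L)\simeq\operatorname{mod}\mathcal S,$$
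*respectively. Each also induces an equivalence*
$$\mathcal T/(\operatorname{Im}i+\operatorname{Im}L+\operatorname{Im}j_\rho)\simeq\underline{\operatorname{mod}}\,\mathcal S .$$

## References

[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[CL] X.-W. Chen and J. Le, *Recollements, comma categories and morphic enhancements*, arXiv:1905.10256. Numbering refers to the arXiv version.

[CLLZ] X.-W. Chen, J. Liu, X.-S. Lu and C. Zhang, *A pre-triangulated category which is not triangulated*, arXiv:2608.09777. Also circulated under the title *Pretriangulated categories failing (TR4)*.

[Dr] Yu. A. Drozd, *Matrix problems, triangulated categories and stable homotopy types*, arXiv:0903.5185.

[Ge] C. Geiss, *Derived tame algebras and Euler-forms*, with an appendix by C. Geiss and B. Keller, Math. Z. 239 (2002).

[KL] A. Kuznetsov and V. A. Lunts, *Categorical resolutions of irrational singularities*, arXiv:1212.6170.

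[Kr] H. Krause, *Completing perfect complexes*, with appendices by T. Barthel and B. Keller, Math. Z. 296 (2020); arXiv:1805.10751.

[Lu] J. Lurie, *Higher Algebra*, 2017.

[Ne] A. Neeman, *Triangulated Categories*, Annals of Mathematics Studies 148, Princeton University Press, 2001.
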